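# A Slepian–Wolf Theorem for Distributed Learning with Sparse Heterogeneous Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear models sit at the nodes of a graph, neighbouring models differ in few coordinates, and each node holds its own samples. We determine, up to constant factors, which allocations of samples allow all the models to be recovered stably. For every graph and every choice of edge sparsities, each set of nodes must hold as many samples as the cost of the cheapest forest joining it to its complement, where an edge of sparsity $s$ costs $s\log(\mathrm ed/s)$. Under independent sub-Gaussian designs, the whole region is attained by a linear program with a nonlocal total variation penalty. No node has to be able to recover its own model, and the constants do not depend on the graph. We also give an error bound under heavy-tailed noise, which is minimax optimal for balanced allocations.

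## 1 Introduction

Data held on phones, sensors or hospital servers often comes in many small, related pieces. No site has enough observations to fit a high-dimensional model, and the sites differ too much for their data simply to be pooled. A basic question is how many samples each site must contribute.

Richards, Negahban and Rebeschini [1] studied this question for linear models on a graph whose differences along edges are sparse. They proposed Total Variation Basis Pursuit (TVBP) and compared it with a stepwise method that decodes one node at a time. Both guarantees require a root that can recover its own model unaided. With independent designs, the TVBP guarantees also require every node's sample size to grow with the network.

Behind this lies an older aim of distributed compressed sensing [3, 4]: to describe *all* feasible allocations, as Slepian and Wolf [2] did for correlated sources, and to attain them by a tractable and stable decoder. We do this for the sparse-difference model on an arbitrary graph.

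### 1.1 Our Contribution

Let $N(U)$ be the number of samples held by a set of nodes $U$. Let $H(U)$ be the cost of the cheapest forest joining $U$ to its complement. We show that stable recovery is governed by the inequalities
$$N(U)\gtrsim H(U)\qquad\text{for every }U.$$
They are sufficient for a linear program (Theorem 1) and necessary for every design and decoder (Theorem 2). No logarithmic factor separates the two conditions. The failure probability in Theorem 1 is $\sum_v\mathrm e^{-cN_v}$.

Table 1 specialises this to the model of [1]. As an example, take a path of $d/s'$ nodes carrying dense vectors in $\mathbb R^d$, with $s'$ coordinates changing at each step. The two ends may have nothing in common. Even so, $O(s'\log(\mathrm ed/s'))$ samples per node recover every vector.

| Method | Samples at the root | Samples at each other node |
|---|---|---|
| Stepwise Basis Pursuit [1] | $s$ | $s'$ |
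| TVBP, known tree [1] | $s+n^2s'$ | at least $ns'$ |
| TVBP, identical non-root designs [1] | $s+\mathrm{Deg}(1)^2s'$ | $\mathrm{Deg}(1)^2s'$ |
| TVBP with noise [1] | $s$ | $n^2s'$ |
| This work, with or without noise | $s'+s/n$ | $s'+s/n$ |

*Table 1: Sufficient sample sizes, omitting constants and logarithms, for $n$ nodes, root sparsity $s$ and edge sparsity $s'\le s$. The last row is one point of the region. Any allocation with $s'$ samples per node and $s+ns'$ in total also works.*

The program differs from TVBP in its weights, which couple distant nodes through a kernel of order $3/2$. With noise, the same penalty gives an estimator that needs neither moment assumptions nor knowledge of the noise level (Theorem 3). Theorem 4 gives the corresponding lower bound. The analysis also yields a linear program that recovers a single signal with $k$ jumps from $O(k\log(\mathrm en/k))$ Gaussian measurements (Theorem 5).

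### 1.2 Related Literature

Baron et al. [3] introduced distributed compressed sensing and its analogy with Slepian–Wolf coding. The closest result to ours is that of Duarte et al. [4], who obtained subset inequalities for signals made of a common part and individual innovations. Their decoder is an exhaustive search, and they set aside tractability and robustness. Haghighatshoar [5] treats sources with i.i.d. coordinates asymptotically. Restricted isometry bounds for block diagonal matrices [6] concern sparsity in a fixed orthonormal basis. Recursive methods such as [7] need a good initial reconstruction.

In multi-task learning, Asiaee et al. [8] showed that a common parameter can be learned from pooled samples. Their result covers a single common component, under a geometric condition on the error cones. Huang et al. [9] give near-minimax rates for sparse deviations from one global parameter. Donnat, Klopp and Tyagi [10] analyse the graph total variation penalty for networks of dynamical systems. These works do not determine the feasible allocations on a general graph.

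For one signal of length $n$ with $k$ jumps, ordinary total variation needs order $\sqrt{kn}$ Gaussian measurements in the worst case [11]. Order $k\log^2n$ suffices for well-separated jumps [12]. Xu, Fan and Negahban [13] reach $k\log(\mathrm en/k)$ by a non-convex method.

Several of our tools are borrowed. Unrolling a graph by depth-first search comes from [14]. Haar analysis of total variation appears in [12, 15]. Nonlocal total variation and fractional perimeters are studied in [16, 17], and Lemma 2 is in the spirit of quantitative isoperimetry [18]. Sharing the cost of a spanning tree among its nodes goes back to Bird [19]. Lemma 1 uses multiplicative weights [20], and Lemma 3 follows the maximal-function proof of Carleson's embedding theorem.

## 2 Noiseless Setting

Section 2.1 defines the model. Section 2.2 gives the method and the main theorem, Section 2.3 gives the converse, and Section 2.4 outlines the proof.

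### 2.1 Setup

Each node $v\in V=\{1,\dots,n\}$ has a signal $x_v^\star\in\mathbb R^d$. It observes $y_v=A_vx_v^\star$, where $A_v\in\mathbb R^{N_v\times d}$ and $N_v\ge1$.

We add a *ground node* $0$, at which every signal is zero. Let $G=(V\cup\{0\},E)$ be a connected graph with edge sparsities $s_e\in\{1,\dots,d\}$. The signal class is
$$\mathcal M=\{x:\ \|x_u-x_v\|_0\le s_e\text{ for every }e=(u,v)\in E\}.$$
An edge to the ground bounds the sparsity of a signal. An edge with $s_e=d$ imposes nothing.

Put $h(s)=s\log(\mathrm ed/s)$ and $h(0)=0$. This function is increasing and concave on $[0,d]$. For node weights $\mu$, write $\mu(U)=\sum_{v\in U}\mu_v$ and $\|z\|_\mu=\sum_{v\in V}\mu_v\|z_v\|_2$.

**Definition 1.** For $U\subseteq V$, let $H(U)$ be the least value of $\sum_{e\in E'}h(s_e)$ over sets $E'\subseteq E$ that connect every node of $U$ to a node outside $U$, possibly the ground. A *budget* is a vector $\mu\in\mathbb R^V$ with $\mu(U)\ge H(U)$ for all $U\subseteq V$.

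Equivalently, $H(U)$ is the weight of a minimum spanning tree after the complement of $U$ is contracted to a point. It plays the role of the conditional entropy of $U$ given the other nodes. Every budget has $\mu_v\ge\log(\mathrm ed)\ge1$.

**Assumption 1.** The rows $a_{vi}$ of the matrices $A_v$ are independent. For all $z\in\mathbb R^d$ they satisfy $\mathbb E\langle a_{vi},z\rangle^2\ge\|z\|_2^2$ and $\|\langle a_{vi},z\rangle\|_{\psi_2}\le K\|z\|_2$.

The row distributions may differ between nodes. Throughout, $c,C,C_0,C_1,\dots$ are positive constants that depend at most on $K$.

### 2.2 Nonlocal Total Variation Basis Pursuit

We build the penalty by laying the nodes out on a line. Let $\rho(u,v)$ be the shortest-path distance with edge lengths $s_e$, truncated at $d$. Then $\|x_u-x_v\|_0\le\rho(u,v)$ for $x\in\mathcal M$.

A *tour* $\pi$ is a sequence of nodes $v_1,\dots,v_T\in V\cup\{0\}$ with positive integer lengths $m_1,\dots,m_T$. Nodes may repeat. Set $v_0=v_{T+1}=0$ and $m(v)=\sum_{t:v_t=v}m_t$. The tour is *admissible* for a budget $\mu$ if
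$$m_t\ge h(\rho(v_t,v_{t\pm1})),\qquad m(v)\ge\mu_v,\qquad\sum_t\mathrm e^{-m_t}\le2\sum_{v\in V}\mathrm e^{-\mu_v}\tag{1}$$
for all $t$ and all $v\in V$.

One tour may have to give some node much more length than its budget. An average of tours need not.

**Lemma 1.** For every budget $\mu$ one can compute, in time polynomial in $n$, $d$ and $\mu(V)$, admissible tours $\pi_1,\dots,\pi_L$ over which the average of $m(v)$ is at most $129\mu_v$ for every $v\in V$.

Given a tour, place half-open intervals $I_1,\dots,I_T$ of lengths $m_1,\dots,m_T$ end to end, starting at $0$. Let $x^\pi:\mathbb R\to\mathbb R^d$ equal $x_{v_t}$ on $I_t$ and zero elsewhere. Define
$$\lambda(\ell)=\sqrt{\max\{0,\log(\mathrm ed/\ell)\}},\qquad\kappa(\ell)=\frac{\lambda(\ell)}{\ell^{3/2}},\qquad\Phi(f)=\iint_{p<p'}\kappa(p'-p)\,|f(p)-f(p')|\,dp\,dp'.$$
Put $\Omega^\pi(x)=\sum_{j=1}^d\Phi(x_j^\pi)$. The penalty is
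$$\Omega_\mu(x)=\frac1L\sum_{l=1}^L\Omega^{\pi_l}(x)=\sum_{0\le u<v\le n}w_{uv}\|x_u-x_v\|_1 .$$
The weights $w_{uv}\ge0$ depend only on $d$, $G$, $(s_e)$ and $\mu$. *Nonlocal Total Variation Basis Pursuit* is the linear program
$$\min_x\ \Omega_\mu(x)\quad\text{subject to}\quad\sum_{v\in V}\|A_vx_v-y_v\|_1\le\eta.\tag{2}$$
For exact data we take $\eta=0$.

**Theorem 1.** There is a constant $C_0$ with the following property. Suppose Assumption 1 holds and
$$N(U)\ge C_0H(U)\qquad\text{for all }U\subseteq V.\tag{3}$$
Take $\mu=N/C_0$. With probability at least $1-\sum_v\mathrm e^{-N_v/C_0}$, the following holds simultaneously for all $x^\star\in(\mathbb R^d)^V$ and all $y,\eta$ with $\sum_v\|y_v-A_vx_v^\star\|_1\le\eta$. Every solution $\hat x$ of (2) satisfies
$$\|\hat x-x^\star\|_N\le C\Big(\eta+\inf_{x\in\mathcal M}\Omega_\mu(x^\star-x)\Big).$$
In particular, every $x^\star\in\mathcal M$ is recovered exactly from exact data.

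The proof is in Appendix B. If (3) holds with $aC_0$ in place of $C_0$, the failure probability is at most $n(\mathrm ed)^{-a}$. When $n$ is superpolynomial in $d$, it suffices to have $N_v\gtrsim\log n$ as well.

The model of [1] has a connected graph on $V$ with all sparsities equal to $s'$, and one edge $(0,1)$ of sparsity $s\ge s'$. Then $H(U)=|U|h(s')$ for $U\ne V$, and (3) becomes
$$N_v\ge C_0h(s')\ \text{ for all }v,\qquad\sum_vN_v\ge C_0\big(h(s)+(n-1)h(s')\big).$$
Neither the degrees nor the diameter appear.

### 2.3 Necessity of the Sample Region

The guarantee of Theorem 1 forces (3), up to the constant.

**Theorem 2.** Let $A_v$ be any matrices normalised by $\|A_v\|_F^2\le dN_v$. Suppose a measurable decoder, given $y$ and $\eta$, achieves $\|\hat x-x^\star\|_N\le\Lambda\eta$ whenever $x^\star\in\mathcal M$ and $\sum_v\|y_v-A_vx^\star_v\|_1\le\eta$. Then $N(U)\ge c\Lambda^{-2}H(U)$ for all $U\subseteq V$.

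The proof is in Appendix C.3. As for a single sparse vector, the logarithm in $h$ is necessary because we ask for stability.

### 2.4 Proof Sketch for Theorem 1

**From graphs to lines.** Given prices on the nodes, the inequalities (3), applied to the level sets of the prices, produce a cheap tour. Multiplicative weights then gives Lemma 1. The estimates we need survive averaging, so it is enough to study one tour.

**Perturbations that do not raise the penalty.** The penalty is nearly unchanged when a jump slides along the line. We show that this is the only cheap way to alter a signal. On a piece where one coordinate of the signal is constant, each level set of the perturbation consists of at most two intervals at the ends of the piece, plus a remainder paid for by the penalty.

**Gaussian width.** We split a Gaussian field into a part with bounded Haar coefficients and a small excess. The first part is controlled on the remainder by the penalty. The end intervals at a jump form a nested family, and all such families at one boundary have complexity $O(m_t)$. A maximal inequality adds these contributions without a loss for the number of scales. The contraction principle then transfers the width bound to the designs.

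## 3 Noisy Setting

Now let $y_v=A_vx_v^\star+\epsilon_v$. Section 3.1 gives an estimator, and Section 3.2 gives a lower bound.

### 3.1 Nonlocal Total Variation Basis Pursuit Denoising

**Assumption 2.** The noise entries are independent of each other and of the designs. For some $\sigma_v>0$ and all $u>0$, both $\mathbb P(\epsilon_{vi}>u)$ and $\mathbb P(\epsilon_{vi}<-u)$ are at most $\frac12-\frac14\min\{u/\sigma_v,1\}$.

Gaussian and Cauchy noise of scale $\sigma_v$ both qualify. For a budget $\mu$, consider the linear program
$$\min_x\ \sum_{v\in V}\sqrt{\mu_v/N_v}\,\|A_vx_v-y_v\|_1+2C_2\,\Omega_\mu(x),\tag{4}$$
where $C_2$ is the constant of Proposition 2. It does not involve the noise levels.

**Theorem 3.** Suppose Assumptions 1 and 2 hold, $x^\star\in\mathcal M$, and $\mu$ is a budget with $N_v\ge C\mu_v$ for all $v$. With probability at least $1-\sum_v\mathrm e^{-\mu_v}$, every solution of (4) satisfies
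$$\sum_v\mu_v\|\hat x_v-x^\star_v\|_2\le C\sum_v\mu_v\,\sigma_v\sqrt{\mu_v/N_v}.$$

On average, node $v$ has the error it would incur in estimating $\mu_v$ parameters. The proof is in Appendix C.1.

### 3.2 Minimax Lower Bound

Put $\theta=\max_{U\ne\emptyset}H(U)/N(U)$. Then $\theta N$ is a budget. For a common noise level $\sigma$, Theorem 3 bounds the average error $\|\hat x-x^\star\|_N/N(V)$ by $C\sigma\sqrt\theta$.

**Theorem 4.** Let the designs be fixed or random with $\mathbb E\|A_v\|_F^2\le dN_v$. Let the noise be i.i.d. $\mathcal N(0,\sigma^2)$ and independent of the designs.

1. There is a nonempty $U\subseteq V$ such that, for every estimator, some $x^\star\in\mathcal M$ vanishing outside $U$ has $\sum_{v\in U}N_v\|\hat x_v-x^\star_v\|_2\ge c\sigma\sqrt\theta\,N(U)$ with probability at least $1/64$.
2. If all $s_e\ge2$, then for every estimator some $x^\star\in\mathcal M$ has $\|\hat x-x^\star\|_N\ge c\sigma H(V)/\sqrt\theta$ with probability at least $1/64$.

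The upper and lower bounds match when the allocation is *balanced*, meaning $H(V)\gtrsim\theta N(V)$. Equal sample sizes $\bar N$ in the model of [1] are balanced. Take isotropic rows, $s'\ge2$, $n$ polynomial in $d$, and $\bar N\gtrsim h(s')+h(s)/n$. The minimax rate in probability for $\frac1n\sum_v\|\hat x_v-x_v^\star\|_2$ is then
$$\sigma\sqrt{\frac{s\log(\mathrm ed/s)}{n\bar N}+\frac{s'\log(\mathrm ed/s')}{\bar N}}$$
on every connected graph.

## 4 Conclusion

Minimum spanning trees determine the sample allocations that permit stable recovery under sparse heterogeneity, and a weighted total variation program attains all of them.

Three questions remain. Our weights use the graph and bounds on its edge sparsities, and we do not know how much of the region is attainable efficiently without them. The penalty couples non-adjacent nodes, so its communication cost deserves study. Finally, our bounds under random noise need not match for unbalanced allocations.

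## A Additional Material: A Single Gradient-Sparse Signal

The nonlocal penalty also removes the $\sqrt{kn}$ barrier of [11], with no separation between jumps.

**Theorem 5.** Given a connected graph on $\{1,\dots,n\}$ and $1\le k\le n$, there are explicit weights $w_{uv}\ge0$ with the following property. Let $A\in\mathbb R^{N\times n}$ be standard Gaussian with $N\ge Ck\log(\mathrm en/k)$. With probability at least $1-\mathrm e^{-cN}$, every $x^\star\in\mathbb R^n$ that changes across at most $k$ edges is the unique minimiser of $\sum_{0\le u<v\le n}w_{uv}|x_u-x_v|$ subject to $Ax=Ax^\star$. Here $x_0=0$.

The proof is in Appendix B.7.

## B Proofs for the Noiseless Case

Section B.1 lists standard tools and Section B.2 constructs the tours. Sections B.3–B.5 analyse one tour. Sections B.6 and B.7 prove Theorems 1 and 5.

### B.1 Technical Lemmas

**(F1) Gaussian concentration.** If $f$ is $a$-Lipschitz and $g$ is a standard Gaussian vector, then $\mathbb P(f(g)>\mathbb Ef(g)+au)\le\mathrm e^{-u^2/2}$.

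**(F2) Symmetrisation and contraction** [21, Lemma 6.3 and Theorem 4.12]. Let $(\phi_i,\ell_i)$ be independent pairs, where $\phi_i$ is 1-Lipschitz with $\phi_i(0)=0$ and $\ell_i$ is a linear functional. Let $\varepsilon_i$ be independent uniform signs. For $p\ge1$ and $z$ in a bounded set,
$$\Big\|\sup_z\Big|\sum_i\big(\phi_i(\ell_i(z))-\mathbb E\phi_i(\ell_i(z))\big)\Big|\Big\|_{L^p}\le4\Big\|\sup_z\Big|\sum_i\varepsilon_i\ell_i(z)\Big|\Big\|_{L^p}.$$

**(F3) Talagrand's comparison** [22, Theorems 8.5.5 and 8.6.1]. Let $\mathcal T$ be a bounded Euclidean set containing $0$. Let $X_z$ be a centred process with $X_0=0$ and $\|X_z-X_{z'}\|_{\psi_2}\le C\|z-z'\|_2$. Then
$$\big\|\sup_{\mathcal T}|X_z|\big\|_{L^p}\le C'\big(\mathbb E\sup_{\mathcal T}\langle g,z\rangle+\sqrt p\,\sup_{\mathcal T}\|z\|_2\big).$$

**(F4) Maximal inequality.** The union of all intervals in which a set $X\subset\mathbb R$ has density above $\beta$ has measure at most $2|X|/\beta$.

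**(F5) Dyadic Hardy inequality.** If $W_0\subset W_1\subset\cdots$ are intervals with $|W_k|=2^k|W_0|$, then $\sum_k|W_k|^{-1}(\int_{W_k}|f|)^2\le6\int f^2$. Indeed, the functions $|W_k|^{-1/2}1_{W_k}$ have Gram matrix $2^{-|k-l|/2}$, whose row sums are below $6$.

### B.2 Proof of Lemma 1

We first show that for any prices $r_v>0$ there is an admissible tour with
$$\sum_{v\in V}r_vm(v)\le64\sum_{v\in V}r_v\mu_v.\tag{5}$$
Put $r_0=0$ and $U_k=\{v:r_v>2^k\}$ for $k\in\mathbb Z$. By concavity of $h$, the function $h\circ\rho$ satisfies the triangle inequality.

**Building a tree.** For each $k$ with $U_k\ne U_{k+1}$, take an optimal forest for $H(U_k)$. Each of its trees contains exactly one node outside $U_k$. List that node first, followed by the tree's nodes in $U_k\setminus U_{k+1}$ in depth-first order. Make each listed node the parent $\mathrm{pa}(w)$ of the next node $w$. A depth-first walk crosses each edge at most twice, so
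$$\sum_{w\in U_k\setminus U_{k+1}}h\big(\rho(w,\mathrm{pa}(w))\big)\le2H(U_k)\le2\mu(U_k).$$
Following parents from $U_k\setminus U_{k+1}$ eventually leaves $U_k$. The parents therefore define a tree on $V\cup\{0\}$ rooted at $0$. Its edges need not belong to $G$.

**Building a tour.** Put $c_w=\lceil h(\rho(w,\mathrm{pa}(w)))+\mu_w\rceil$. Let $0=v_0,v_1,\dots,v_{2n}=0$ be a depth-first walk around the new tree, and let its $t$-th step cross the edge between $w_t$ and $\mathrm{pa}(w_t)$. Set $T=2n-1$ and $m_t=c_{w_t}+c_{w_{t+1}}$.

The first two conditions in (1) are immediate. The third holds because $m_t\ge\mu_{w_t}$ and each node occurs twice among the $w_t$.

Since $\mu_w\ge1$, we have $\sum_{w\in U_k\setminus U_{k+1}}c_w\le4\mu(U_k)$. For these $w$, both $r_w$ and $r_{\mathrm{pa}(w)}$ are at most $2^{k+1}$. Hence
$$\sum_vr_vm(v)=2\sum_wc_w(r_w+r_{\mathrm{pa}(w)})\le32\sum_k2^k\mu(U_k)\le64\sum_vr_v\mu_v,$$
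which is (5).

**Averaging.** These tours satisfy $m(v)/\mu_v\le D:=2(nd+2\mu(V))$. Start with $\phi_v=1$. In each round, construct the tour for the prices $r_v=\phi_v/\mu_v$, and multiply $\phi_v$ by $\exp(m(v)/(D\mu_v))$.

By (5) and the bound $\mathrm e^u\le1+2u$ on $[0,1]$, each round multiplies $\sum_v\phi_v$ by at most $1+128/D$. After $L=\lceil D\log(\mathrm en)\rceil$ rounds, the average of $m(v)/\mu_v$ is at most $128+D\log(n)/L\le129$. ∎

### B.3 An Isoperimetric Inequality

In this section sets are finite unions of half-open intervals. For disjoint $X,Y$ put $F(X,Y)=\int_X\int_Y\kappa(|p-p'|)\,dp'\,dp$. For bounded $X$ put $F(X)=F(X,\mathbb R\setminus X)=\Phi(1_X)$. For disjoint bounded sets,
$$F(X\cup Y)=F(X)+F(Y)-2F(X,Y).$$

Let $\tau(\ell)=\int_\ell^\infty\kappa$. Since $\lambda$ is non-increasing, $\tau(\beta\ell)\ge\beta^{-1/2}\tau(\ell)$ for $0<\beta\le1$. An interval of length $\ell$ has $F$ equal to
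$$\varphi(\ell)=2\int_0^\ell\tau=2\int_0^\infty\min\{\ell,u\}\kappa(u)\,du.$$
This function is concave and vanishes at $0$. Using $\lambda(u)\le\lambda(\ell)+\sqrt{\log(\ell/u)}$ for $u\le\ell$, and $\varphi(\infty)=C\sqrt d$, we get
$$\varphi(\ell)^2\le C\min\{d,\ \ell(1+\lambda(\ell)^2)\}.\tag{6}$$

**Lemma 2.** Let $P$ be a bounded interval and $B\subseteq P$. There are an initial segment $B^-$ and a final segment $B^+$ of $P$, disjoint and possibly empty, such that $|B\cap B^\pm|\ge|B^\pm|/9$ and
$$\tfrac1{18}\Phi(1_B-1_{B^-}-1_{B^+})\le F(P\setminus B)-F(P)+\frac{|B^-|+|B^+|}{|P|}F(P).$$
If they are nonempty, the right end of $B^-$ and the left end of $B^+$ are endpoints of components of $B$.

*Proof.* We first show that if $X\subset[p_0,\infty)$ is bounded and has density at most $\beta$ in every interval $[p_0,p)$, then
$$2F(X,(-\infty,p_0))\le\sqrt\beta\,F(X).\tag{7}$$
For every $\ell$ we have $|X\setminus(X+\ell)|=|X\setminus(X-\ell)|$. Therefore
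$$F(X)=2\int_X\int_{p'<p,\ p'\notin X}\kappa(p-p')\,dp'\,dp.$$
The kernel is non-increasing, and $X$ has measure at most $\beta(p-p_0)$ to the left of $p$. So the inner integral is at least $\tau(\beta(p-p_0))\ge\beta^{-1/2}\tau(p-p_0)$. This proves (7). The reflected statement holds as well.

Put $Q=P\setminus B$. If $Q$ is empty, take $B^-=P$ and $B^+=\emptyset$.

Otherwise let $Q^*=[p_0,p_1)$ maximise $|I\cap Q|-8|I\setminus Q|$ over intervals $I$. It starts at the left end of a component of $Q$ and stops at the right end of one. Maximality has two consequences:

- $Q$ has density at most $8/9$ in every interval $[p_1,p)$ or $[p,p_0)$.
- $X=Q^*\setminus Q$ has density at most $1/9$ in every interval $[p_0,p)$ or $[p,p_1)$.

Let $B^-$ and $B^+$ be the parts of $P$ to the left and right of $Q^*$. They have the required densities and endpoints. Put $Q^\pm=Q\cap B^\pm$.

Remove $Q^+$ and then $Q^-$ from $Q$. By (7) with $\beta=8/9$, and since $1-\sqrt{8/9}\ge1/18$,
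$$F(Q)\ge F(Q\cap Q^*)+\tfrac1{18}\big(F(Q^-)+F(Q^+)\big).$$
Applying (7) with $\beta=1/9$ at both ends of $Q^*$ gives
$$F(Q\cap Q^*)=F(Q^*)+F(X)-2F(X,\mathbb R\setminus Q^*)\ge F(Q^*)+\tfrac13F(X).$$
Now $1_B-1_{B^-}-1_{B^+}=1_X-1_{Q^-}-1_{Q^+}$. Since $\Phi$ is a seminorm, its value on this function is at most $18(F(Q)-F(Q^*))$. Finally, concavity of $\varphi$ gives $F(Q^*)\ge F(P)|Q^*|/|P|$. ∎

### B.4 Decomposing a Perturbation

Fix an admissible tour, of total length $M$, a signal $x\in\mathcal M$ and any $z\in(\mathbb R^d)^V$. Write
$$\Delta=\Omega^\pi(x+z)-\Omega^\pi(x),\qquad\|z\|_m=\sum_vm(v)\|z_v\|_2.$$

**Pieces and caps.** For each coordinate $j$, cut $[-9M,10M)$ at the jumps of $x^\pi_j$ into *pieces*. For a piece $P$ and a level $u\ne0$, let $B=B(j,P,u)$ be $P\cap\{z_j^\pi>u\}$ if $u>0$, and $P\cap\{z_j^\pi<u\}$ if $u<0$. Then
$$z^\pi_j=\sum_P\int\mathrm{sign}(u)\,1_B\,du.\tag{8}$$

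Consider the change in the difference $|x_j^\pi(p)-x_j^\pi(p')|$ when $z$ is added. If $p,p'$ lie in one piece, it equals $|z^\pi_j(p)-z^\pi_j(p')|$. Otherwise it is at least $-|z^\pi_j(p)|-|z^\pi_j(p')|$. Writing these quantities as integrals over levels gives
$$\Delta\ge\sum_{j,P}\int\big[F(B,P\setminus B)-F(B,\mathbb R\setminus P)\big]du=\sum_{j,P}\int\big[F(P\setminus B)-F(P)\big]du.\tag{9}$$

Apply Lemma 2 to each of the finitely many pairs $(P,B)$, and call the nonempty sets $B^\pm$ *caps*. The *anchor* of a cap is the left end of $P$ for $B^-$, and the right end for $B^+$.

Since $B\subseteq[0,M)$, a cap meets $[0,M)$ and has length at most $9M$. Its anchor therefore cannot be $-9M$ or $10M$. So every cap is anchored at a jump of $x_j^\pi$ and is a union of intervals $I_t$. Define the remainder
$$\mathcal R=\sum_{j,P}\int\Phi(1_B-1_{B^-}-1_{B^+})\,du.$$

**Windows.** A *side* $\alpha$ is an index $t$ together with one of the two endpoints of $I_t$. For $k\ge0$, let $W_{\alpha k}$ be the interval of length $2^km_t$ that contains $I_t$ and shares this endpoint.

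Let $S_\alpha$ be the set of coordinates of $x^\pi$ that jump at the endpoint. Let $s_t$ be the largest integer in $[0,d]$ with $h(s_t)\le m_t$. By (1), and since $m_t\ge h(s_t)\ge s_t$,
$$|S_\alpha|\le s_t,\qquad s_t\big(1+\lambda(m_t)^2\big)\le2m_t,\qquad\binom d{s_t}\le\mathrm e^{m_t}.\tag{10}$$

For $j\in S_\alpha$, let $P_{\alpha j}$ be the piece of coordinate $j$ that contains $I_t$. Each piece arises from at most two sides.

A cap determines a side $\alpha$, namely its anchor together with the adjacent interval $I_t$ inside the cap. Assign the cap to the shortest window $W_{\alpha k}$ containing it. It fills more than half of that window. Let $\nu_{\alpha kj}$ be the measure of the set of levels at which a cap of coordinate $j$ is assigned to $(\alpha,k)$.

**Lemma 3.** Suppose numbers $b_{\alpha kj}\ge0$ satisfy $\sum_k\sum_{j\in S_\alpha}b_{\alpha kj}^2\le Z^2m_t$ for every side $\alpha$ of every $I_t$. Then
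$$\sum_{\alpha,k}\sum_{j\in S_\alpha}b_{\alpha kj}\sqrt{|W_{\alpha k}|}\,\nu_{\alpha kj}\le CZ\|z\|_m.$$

*Proof.* Put $r(p)=\|z^\pi(p)\|_2$ and $f_j=|z_j^\pi|/\sqrt r$, with $0/0=0$. Then $\sum_j\int f_j^2=\int r=\|z\|_m$.

Abbreviate $W=W_{\alpha k}$ and $P=P_{\alpha j}$. Let $q_{\alpha k}$ be the least $q\ge0$ with $|W\cap\{r>q\}|\le|W|/36$.

At each level counted by $\nu_{\alpha kj}$ we have $|B\cap W|\ge|W|/18$. Hence $|B\cap W\cap\{r\le q_{\alpha k}\}|\ge|W|/36$. Integrating over levels,
$$\nu_{\alpha kj}\le\frac{36}{|W|}\int_{P\cap W\cap\{r\le q_{\alpha k}\}}|z_j^\pi|\le\frac{36\sqrt{q_{\alpha k}}}{|W|}\int_{P\cap W}f_j.\tag{11}$$
By Cauchy–Schwarz, the sum in the lemma is at most
$$36\Big(Z^2\sum_\alpha m_t\sup_kq_{\alpha k}\Big)^{1/2}\Big(\sum_{\alpha,k}\sum_{j\in S_\alpha}\frac1{|W|}\Big(\int_{P\cap W}f_j\Big)^2\Big)^{1/2}.$$
By (F5), applied to $f_j1_P$ at both ends of each piece, the last sum is at most $12\|z\|_m$.

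If $\sup_kq_{\alpha k}>q$, then $I_t$ lies in an interval where $\{r>q\}$ has density above $1/36$. The intervals $I_t$ are disjoint and have two sides each, so (F4) gives
$$\sum_\alpha m_t\,1\{\sup_kq_{\alpha k}>q\}\le144\,|\{r>q\}|.$$
Integrating over $q>0$ yields $\sum_\alpha m_t\sup_kq_{\alpha k}\le144\|z\|_m$. ∎

**Lemma 4.** There is an absolute constant $C_1$ such that
$$\Gamma^\pi(x,z):=\Delta+C_1\|z\|_m\ \ge\ \mathcal R/18+\|z\|_m.$$

*Proof.* With $W=W_{\alpha k}$ and $P=P_{\alpha j}$, put
$$b_{\alpha kj}=\frac{\varphi(|P|)\sqrt{|W|}}{|P|}\,1\{|W|<2|P|\}.$$
By (9) and Lemma 2, $\mathcal R/18\le\Delta+\sum b_{\alpha kj}\sqrt{|W|}\,\nu_{\alpha kj}$.

Since $|P|\ge m_t$, (6) gives $\sum_kb_{\alpha kj}^2\le4\varphi(|P|)^2/|P|\le C(1+\lambda(m_t)^2)$. By (10), Lemma 3 applies with an absolute constant $Z$. ∎

### B.5 Gaussian Width

Let $\gamma_v$ be independent standard Gaussian vectors in $\mathbb R^d$, and put $\gamma(z)=\sum_v\sqrt{\mu_v}\langle\gamma_v,z_v\rangle$.

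**Proposition 1.** If $\sum_v\mathrm e^{-\mu_v}\le1$, every admissible tour satisfies
$$\mathbb E\sup_{x\in\mathcal M,\ z\ne0}\frac{\gamma(z)}{\Gamma^\pi(x,z)}\le C.$$

*Proof.* Choose $J$ with $2^J\ge\max\{M,d\}$. Let $g:\mathbb R\to\mathbb R^d$ take independent standard Gaussian values on the unit intervals of $[0,2^J)$, and vanish elsewhere.

As a process in $z$, $\int\langle g,z^\pi\rangle$ is distributed as $\sum_v\sqrt{m(v)}\langle\gamma_v,z_v\rangle$. Since $m(v)\ge\mu_v$, this is in law $\gamma(z)$ plus an independent centred process. By Jensen's inequality it suffices to prove the bound with $\int\langle g,z^\pi\rangle$ in place of $\gamma(z)$.

**Splitting the field.** For a dyadic interval $I\subseteq[0,2^J)$ with $|I|\ge2$ and halves $I',I''$, let $\chi_I=|I|^{-1/2}(1_{I'}-1_{I''})$. The coefficients of the $g_j$ on these functions and on the normalised constant function are independent standard Gaussians.

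Obtain $\bar g$ by clipping each coefficient of $\chi_I$ to $[-2\lambda(|I|),2\lambda(|I|)]$ and deleting the constant term. Put $\xi=g-\bar g$. Both $g\mapsto\bar g$ and $g\mapsto\xi$ are 1-Lipschitz in $L^2$.

For any integrable $f$, monotonicity of $\kappa$ gives
$$\lambda(|I|)\Big|\int f\chi_I\Big|\le2\int_{I'}\int_{I''}\kappa(p'-p)\,|f(p)-f(p')|\,dp'\,dp.$$
The rectangles $I'\times I''$ are disjoint. Therefore
$$\Big|\int\bar g_jf\Big|\le4\Phi(f).\tag{12}$$

**The excess.** A standard Gaussian $\zeta$ satisfies $\mathbb E(|\zeta|-a)_+^2\le\mathrm e^{-a^2/2}$. The coefficients of $\xi$ are independent and centred, so at every point $p$,
$$\mathbb E\|\xi(p)\|_2^2\le\frac d{2^J}+\sum_{i\ge1}\frac d{2^i}\min\Big\{1,\Big(\frac{2^i}{\mathrm ed}\Big)^2\Big\}\le3.\tag{13}$$
Hence $\mathbb E\|\xi\|_{L^2(I_t)}\le\sqrt{3m_t}$.

**The caps.** For every side $\alpha$, every $k$ and every coordinate $j$, put
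$$b_{\alpha kj}=|W_{\alpha k}|^{-1/2}\max_{W'}\Big|\int_{W'}\bar g_j\Big|.$$
Here $W'$ ranges over the subintervals of $W_{\alpha k}$ that share the endpoint of $\alpha$.

Condition on the absolute values of the Haar coefficients. The average of $b_{\alpha kj}^2$ over their signs is convex and even in each coefficient, so clipping cannot increase it. Doob's inequality for the partial sums of $g_j$ then gives $\mathbb Eb_{\alpha kj}^2\le4$.

By (12) and (6) we also have $b^2_{\alpha kj}\le Cd/|W_{\alpha k}|$. Summing the smaller of the two bounds,
$$\sum_k\mathbb Eb_{\alpha kj}^2\le C\big(1+\lambda(m_t)^2\big).\tag{14}$$

For $|S|=s_t$, put $Y_{\alpha S}=(\sum_k\sum_{j\in S}b_{\alpha kj}^2)^{1/2}$. By (10) and (14), $\mathbb EY_{\alpha S}\le C\sqrt{m_t}$. By (F5), $Y_{\alpha S}$ is a seminorm of $\bar g$ bounded by $\sqrt6\|\bar g\|_{L^2}$. It is therefore $\sqrt6$-Lipschitz in $g$.

**Combining the bounds.** Let $Z$ be the maximum of all the quantities $\|\xi\|_{L^2(I_t)}/\sqrt{m_t}$ and $Y_{\alpha S}/\sqrt{m_t}$. It does not depend on $x$ or $z$. For $a\ge1$, (F1), (10) and (1) give
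$$\mathbb P(Z>Ca)\le3\sum_t\mathrm e^{m_t}\mathrm e^{-2a^2m_t}\le3\mathrm e^{1-a^2}\sum_t\mathrm e^{-m_t}\le6\mathrm e^{1-a^2}.$$
Thus $\mathbb EZ\le C$.

Cauchy–Schwarz on each $I_t$ gives $\int\langle\xi,z^\pi\rangle\le Z\|z\|_m$. By (8), (12) and Lemma 3,
$$\int\langle\bar g,z^\pi\rangle\le4\mathcal R+\sum_{\alpha,k}\sum_{j\in S_\alpha}b_{\alpha kj}\sqrt{|W_{\alpha k}|}\,\nu_{\alpha kj}\le4\mathcal R+CZ\|z\|_m.$$
Lemma 4 now gives $\int\langle g,z^\pi\rangle\le C(1+Z)\Gamma^\pi(x,z)$ for all $x\in\mathcal M$ and all $z$. ∎

### B.6 Proof of Theorem 1

Let $\mu$ be a budget. We may assume $\sum_v\mathrm e^{-\mu_v}\le1$, since otherwise Theorems 1 and 3 assert nothing. Define
$$\Gamma(x,z)=\Omega_\mu(x+z)-\Omega_\mu(x)+130C_1\|z\|_\mu,\qquad\mathcal K=\{z:\Gamma(x,z)\le1\text{ for some }x\in\mathcal M\},$$
where we take $C_1\ge1$. By Lemmas 1 and 4, for $x\in\mathcal M$,
$$\Gamma(x,z)\ge\frac1L\sum_l\Gamma^{\pi_l}(x,z)\ge\|z\|_\mu.\tag{15}$$

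The first inequality has slack at least $\|z\|_\mu$. It therefore survives rounding each $w_{uv}$ to a nonnegative number within $1/(n\sqrt d)$. The weights thus need only be computed to this accuracy.

Let $Z_l$ be the supremum in Proposition 1 for the tour $\pi_l$. If $z\in\mathcal K$ and $\gamma(z)>0$, then (15) gives $1\ge\gamma(z)\,L^{-1}\sum_lZ_l^{-1}$. The harmonic mean is at most the arithmetic mean, so $\gamma(z)\le L^{-1}\sum_lZ_l$. Hence
$$\mathbb E\sup_{z\in\mathcal K}\gamma(z)\le C.\tag{16}$$

**Proposition 2.** Suppose Assumption 1 holds, and let the noise be zero or satisfy Assumption 2. Put $\omega_v=\sqrt{\mu_v/N_v}$ and
$$\mathcal D(z)=\sum_v\omega_v\big(\|A_vz_v-\epsilon_v\|_1-\|\epsilon_v\|_1\big).$$
For each $R>0$, with probability at least $1-\max_v\mathrm e^{-\mu_v}$,
$$\sup_{z\in R\mathcal K}|\mathcal D(z)-\mathbb E\mathcal D(z)|\le C_2R.$$

*Proof.* Let $p=\min_v\mu_v\ge1$. By (F2), the $L^p$ norm of the supremum is at most four times that of $\sup_{R\mathcal K}|X_z|$, where $X_z=\sum_{v,i}\omega_v\varepsilon_{vi}\langle a_{vi},z_v\rangle$.

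This process has sub-Gaussian increments for the Euclidean norm $(\sum_v\mu_v\|z_v\|_2^2)^{1/2}$. By (15), that norm is at most $\|z\|_\mu/\sqrt p\le R/\sqrt p$ on $R\mathcal K$. So (F3) and (16) bound the $L^p$ norm by $CR$. Markov's inequality for the $p$-th moment finishes the proof. ∎

Now take $\mu=N/C_0$, zero noise and $R=1$, so that $\omega_v=C_0^{-1/2}$. Assumption 1 and the Paley–Zygmund inequality give
$$\mathbb P\big(|\langle a_{vi},z_v\rangle|\ge\|z_v\|_2/2\big)\ge2c_0.\tag{17}$$
Hence $\mathbb E\sum_v\|A_vz_v\|_1\ge c_0\|z\|_N$.

The class $\mathcal M$ is a cone, and $\Gamma(ax,az)=a\Gamma(x,z)$ for $a>0$. On the event of Proposition 2 we therefore have $\mathcal D(z)\ge\mathbb E\mathcal D(z)-C_2\Gamma(x,z)$ for all $x\in\mathcal M$ and all $z$. Choose $\sqrt{C_0}=260C_1C_2/c_0$. Rearranging gives
$$\frac{c_0}2\|z\|_N\le\sum_v\|A_vz_v\|_1+C_2\sqrt{C_0}\,\big(\Omega_\mu(x+z)-\Omega_\mu(x)\big).$$

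Apply this to $z=\hat x-x^\star$. The first term on the right is at most $2\eta$. Since $\Omega_\mu(\hat x)\le\Omega_\mu(x^\star)$, the triangle inequality gives $\Omega_\mu(x+z)-\Omega_\mu(x)\le2\Omega_\mu(x^\star-x)$. Taking the infimum over $x\in\mathcal M$ proves the theorem. ∎

### B.7 Proof of Theorem 5

List the nodes in depth-first order and give each an interval of length one. The step function of an allowed signal has at most $2k+2$ jumps [14]. Use the penalty $\Phi(x^\pi)$, with $d$ replaced by $n/k$ in $\lambda$. Put $h_0=k\log(\mathrm en/k)$.

Repeat Section B.4 with one coordinate. At most $4k+4$ sides lie at jumps, and all sums below run over these sides. The first inequality in (11), Cauchy–Schwarz and (F5) replace Lemma 3 by
$$\sum b\,\sqrt{|W|}\,\nu\le C\Big(\sum b^2\Big)^{1/2}\|z\|_2.$$
The proof of Lemma 4 then gives $\mathcal R\le18\Delta+C\sqrt{h_0}\,\|z\|_2$.

In Section B.5 take $n\le2^J<2n$. The computation (13) for one coordinate gives $\mathbb E\xi(p)^2\le3k/n$, so $\mathbb E\|\xi\|_{L^2}^2\le6k$.

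Restrict the maximum defining each $b$ to intervals inside the relevant piece. For a fixed set of jumps, $(\sum b^2)^{1/2}$ has mean at most $C\sqrt{h_0}$ by (14), and it is $\sqrt{12}$-Lipschitz by (F5). There are at most $\mathrm e^{Ch_0}$ sets of jumps. By (F1), the maximum over them also has mean at most $C\sqrt{h_0}$.

It follows that the unit vectors $z$ with $\Delta\le0$ for some allowed signal form a set of Gaussian width at most $C\sqrt{h_0}$. Gordon's theorem [23] bounds the expected infimum of $\|Az\|_2$ over a set of unit vectors below by $\sqrt{N-1}$ minus its width. By (F1), the infimum is positive with probability at least $1-\mathrm e^{-cN}$. The signal class is a cone, so on this event no nonzero $z\in\ker A$ has $\Delta\le0$. ∎

## C Proofs for the Noisy Case

Section C.1 proves the upper bound. Section C.2 reduces lower bounds to a construction on the graph, and Section C.3 carries it out.

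### C.1 Proof of Theorem 3

For $a>0$, Assumption 2 gives
$$\mathbb E\big(|a-\epsilon_{vi}|-|\epsilon_{vi}|\big)=\int_0^a\big(1-2\mathbb P(\epsilon_{vi}>u)\big)du\ge\tfrac14\min\{a^2/\sigma_v,\,|a|\}.$$
The same lower bound holds for $a<0$. With $r_v=\|z_v\|_2$, (17) then yields
$$\mathbb E\mathcal D(z)\ge c_1\sum_v\frac{\mu_v}{\omega_v}\min\{r_v^2/\sigma_v,\,r_v\}.$$

Put $C_3=260C_1C_2$, and take the constant in the theorem large enough that $\omega_v\le c_1/C_3$. Then for all $r\ge0$,
$$C_3r-\frac{c_1}{\omega_v}\min\{r^2/\sigma_v,\,r\}\le\frac{C_3^2}{4c_1}\sigma_v\omega_v.$$

Set $R=\frac{C_3^2}{2c_1C_2}\sum_v\mu_v\sigma_v\omega_v$, and work on the event of Proposition 2. Moving from $x^\star$ to $x^\star+z$ changes the objective (4) by the convex function
$$\mathcal J(z)=\mathcal D(z)+2C_2\Gamma(x^\star,z)-C_3\|z\|_\mu.$$
If $\Gamma(x^\star,z)=R$, then $z\in R\mathcal K$, and so
$$\mathcal J(z)\ge\mathbb E\mathcal D(z)+C_2R-C_3\|z\|_\mu\ge C_2R/2>0.$$

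By convexity, $\mathcal J\le0$ on the segment from $0$ to $\hat x-x^\star$. The continuous function $\Gamma(x^\star,\cdot)$ vanishes at $0$, so it stays below $R$ on that segment. By (15), $\|\hat x-x^\star\|_\mu\le R$. ∎

### C.2 A Lower Bound from Orthonormal Families

Consider a finite family of functions $\psi:V\to\mathbb R$ with integers $1\le k_\psi\le d$. Put $h_\psi=k_\psi\log(2\lfloor d/k_\psi\rfloor)$ and $H'=\sum_\psi h_\psi$. Call it a *test family on $U$* if:

- **(a)** the functions vanish outside $U$ and are orthonormal for the inner product $\sum_vN_v\psi(v)\psi'(v)$;
- **(b)** the signal $x_v=\sum_\psi\psi(v)\zeta_\psi$ lies in $\mathcal M$ whenever each $\zeta_\psi$ is $k_\psi$-sparse;
- **(c)** $\sum_vN_v\big(\sum_\psi\psi(v)^2h_\psi\big)^2\le8\theta H'$.

**Lemma 5.** In the setting of Theorem 4, take a test family on $U$ and any estimator. Some $x^\star\in\mathcal M$ vanishing outside $U$ has $\sum_{v\in U}N_v\|\hat x_v-x_v^\star\|_2\ge c\sigma H'/\sqrt\theta$ with probability at least $1/64$.

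*Proof.* We may assume $H'>0$. For each $\psi$, take $k_\psi$ disjoint blocks of $b=\lfloor d/k_\psi\rfloor$ coordinates. Form $\zeta_\psi$ by placing $\pm\sqrt{\log(2b)}$ at one position in each block, with all positions and signs independent and uniform. Then
$$\|\zeta_\psi\|_2^2=h_\psi,\qquad\mathbb E\zeta_\psi\zeta_\psi^\top\preceq(2h_\psi/d)\,\mathrm{Id}.$$

Put $X_v=\sum_\psi\psi(v)\zeta_\psi$ and $x^\star=\sigma X/2$. The mutual information between $X$ and the data is at most
$$\tfrac18\sum_v\mathbb E\|A_vX_v\|_2^2\le H'/4.$$
Let $X'$ be drawn from the posterior, conditionally independently of $X$ given the data. By data processing, $I(X;X')\le H'/4$.

Let $\Sigma$ be the sum of $\log(2b)$ over the blocks where the choices for $X$ and $X'$ agree. If $X$ and $X'$ were independent, we would have
$$\mathbb E\mathrm e^{2\Sigma}=\prod_{\text{blocks}}\Big(2b+1-\frac1{2b}\Big)\le\prod_{\text{blocks}}(2b)^{3/2}=\mathrm e^{3H'/2}.$$
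The Donsker–Varadhan inequality therefore gives $2\mathbb E\Sigma\le H'/4+3H'/2$ under the true joint law. Since $0\le\Sigma\le H'$, we have $H'-\Sigma\ge H'/16$ with probability at least $1/16$.

Put $Y_p=\sum_vN_v\|X_v-X_v'\|_2^p$. By (a), $Y_2\ge2(H'-\Sigma)$. The $\zeta_\psi$ are independent and symmetric, so $\mathbb E\|X_v\|_2^4\le3(\sum_\psi\psi(v)^2h_\psi)^2$. By (c), $\mathbb EY_4\le C\theta H'$.

Thus, with probability at least $1/32$, both $Y_2\ge H'/8$ and $Y_4\le32C\theta H'$. On this event Hölder's inequality gives
$$Y_1\ge Y_2^{3/2}Y_4^{-1/2}\ge cH'/\sqrt\theta.$$
The estimator is then at distance at least $\sigma Y_1/4$ from one of $\sigma X/2$ and $\sigma X'/2$, in the loss of the lemma. Both have the same joint law with the data, which proves the claim. ∎

### C.3 Proofs of Theorems 4 and 2

**Constructing a family.** Fix $U$ and contract its complement to one node. Let $\mathcal P_i$ be the partition into connected components formed by the edges with $s_e<2^i$. Call the cell containing the contracted node *outer*, and the other cells *inner*.

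By Kruskal's algorithm, a minimum spanning tree has $n_i=|\mathcal P_i|-|\mathcal P_{i+1}|$ edges with $2^i\le s_e<2^{i+1}$. So $H(U)\le2\sum_in_ih(2^i)$, where the sum runs over $2^i\le d$.

For each $i\ge2$, form as many disjoint pairs as possible from the cells of $\mathcal P_i$ inside each cell of $\mathcal P_{i+1}$. There are at least $n_i/2$ pairs. Give each pair a unit-norm function $\psi$, with $k_\psi=2^{i-2}$, as follows.

- If both cells are inner, $\psi$ is constant on each, zero elsewhere, and has $\sum_vN_v\psi(v)=0$.
- If one cell is outer, $\psi$ is the normalised indicator of the other.

Since $h(2^i)/4\le h_\psi\le h(2^i)$ and $n_0+n_1\le|U|$,
$$H(U)\le16H'+4|U|\log(\mathrm ed).\tag{18}$$

**Property (a).** Functions at the same level have disjoint supports. Let $\psi$ be at level $i$ and $\psi'$ at a higher level. Then $\psi'$ is constant on the cell of $\mathcal P_{i+1}$ that contains the support of $\psi$. Either $\psi$ has mean zero, or that cell is outer and $\psi'$ vanishes on it.

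**Property (b).** A function at level $i$ changes across an edge $e$ only if $2^i\le s_e$. At most two functions per level do so. Hence at most $2\sum_{2^i\le s_e}2^{i-2}\le s_e$ coordinates change across $e$.

**Property (c).** The paired inner cells are nested or disjoint, and each belongs to exactly one pair. For such a cell $Q$, write $h_Q=h_\psi$ for the function of its pair. On $Q$ we have $\psi^2\le1/N(Q)$.

Suppose $Q$ is paired at level $i$. Every edge leaving $Q$ has $s_e\ge2^i$. Kruskal's algorithm for $H(Q)$ therefore makes the same merges inside $Q$ below level $i$, and then adds an edge of cost at least $h(2^i)$. At each level there are at least as many merges as pairs. Summing over paired cells,
$$\sum_{Q'\subseteq Q}h_{Q'}\le2H(Q)\le2\theta N(Q).$$
Expanding the square now gives
$$\sum_vN_v\Big(\sum_{Q\ni v}\frac{h_Q}{N(Q)}\Big)^2\le2\sum_Q\frac{h_Q}{N(Q)}\sum_{Q'\subseteq Q}h_{Q'}\le4\theta\sum_Qh_Q\le8\theta H'.$$

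**Singletons.** Let $\psi_v=1_{\{v\}}/\sqrt{N_v}$ with $k_{\psi_v}=1$. Then $h_{\psi_v}=\log(2d)\le H(\{v\})\le\theta N_v$. So $\psi_v$ alone is a test family on $\{v\}$. If all $s_e\ge2$, then $\{\psi_v\}_{v\in V}$ is a test family on $V$.

*Proof of Theorem 4.* For part 1, choose $U$ with $H(U)=\theta N(U)$. If $H'\ge H(U)/32$, apply Lemma 5. Otherwise (18) shows that some $v\in U$ has $\theta N_v\le8\log(\mathrm ed)\le12\log(2d)$. Replace $U$ by $\{v\}$ and apply Lemma 5 to $\psi_v$.

For part 2, take $U=V$. By (18), either the paired family or the family of all singletons has $H'\ge cH(V)$. Apply Lemma 5 to that family. ∎

*Proof of Theorem 2.* Take the set $U$ from part 1 of Theorem 4, with $\sigma=1$. Define an estimator that replaces $y_v$ by zero outside $U$ and calls the decoder with $\eta=128N(U)$.

Let $x^\star\in\mathcal M$ vanish outside $U$. By Markov's inequality, the remaining noise has $\ell_1$ norm at most $\eta$ with probability at least $127/128$. The error is then at most $128\Lambda N(U)$.

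Theorem 4 supplies such a signal whose error is at least $c\sqrt\theta\,N(U)$ with probability at least $1/64$. The two events intersect, so $\theta\le C\Lambda^2$. By the definition of $\theta$, this is the claim. ∎
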